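\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\nl}{nl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\conv}{conv}
\def\bfa{\mathbf{a}}
\def\bfb{\mathbf{b}}
\def\ZZ{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\SS{\mathfrak{S}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}

\begin{document}
\title{Mixed Eulerian numbers are determinants}
\author{Claude}
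\date{Autonomous unpublished manuscript}

\begin{abstract}
We write every mixed Eulerian number $A(a_1,\dots,a_n)$ as a single determinant of size at most $(n+1)/2$ whose entries are explicit products. This is a special case of an inclusion--exclusion formula for all matroidal mixed Eulerian numbers, which gives a determinant of size at most the rank times the number of cyclic flats. We also obtain determinants for all remixed Eulerian numbers and for all root systems. We then refine the theorem of Liu, Micha{\l}ek and Weigert on Derksen's $\cG$-invariant: an explicit set of matroidal mixed Eulerian numbers is a $\ZZ$-basis of the valuative invariants of loopless matroids, and we determine exactly which of these numbers are linear in the Tutte polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Mixed Eulerian numbers}
The normalized volume of the hypersimplex $\Delta_{n,k}=\{x\in[0,1]^{n+1}:\sum x_i=k\}$ is an Eulerian number. It is given by Euler's formula
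\begin{equation}\label{eq:euler}
\sum_{t=0}^{k-1}(-1)^t\binom{n+1}{t}(k-t)^n.
\end{equation}
For $\bfa=(a_1,\dots,a_n)\in\N_0^n$ with sum $|\bfa|=n$, Postnikov \cite{Pos} defined the \emph{mixed Eulerian number} $A(\bfa)$ as the normalized mixed volume in which $\Delta_{n,i}$ is taken $a_i$ times. Croitoru \cite[p.~18]{Cro} considered a simple closed formula for these numbers unlikely.

Short formulas are known for special $\bfa$. Postnikov showed that $A(\bfa)=\prod i^{a_i}$ if $a_1+\dots+a_t\ge t$ for all $t$. An analogue of \eqref{eq:euler} holds if the support of $\bfa$ is an interval \cite{BST,NT}. Gaudin \cite{Gau} treated three further families, among them the sequences that violate exactly one of Postnikov's inequalities and those whose support has one hole.

The known explicit formulas for arbitrary $\bfa$ are much longer. That of Liu, Micha{\l}ek and Weigert \cite[Corollary 1.6]{LMW} is a sum over $\binom{2n-1}{n}$ monomials. Each summand contains an entry of the $n$-th symmetric power of the inverse Cartan matrix, which up to factorials is a permanent. Building on Peterson Schubert calculus, as Horiguchi \cite{Hor} had done, Gui, Jia, Yu, Zhang and Zhu \cite{Gui} later gave a formula for all root systems. It is an entry of a product of nonnegative $2^n\times2^n$ matrices. We show that one determinant of size at most $n$ suffices.

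\subsection{Matroidal mixed Eulerian numbers and their geometry}
Throughout, $M$ is a loopless matroid of rank $r+1$ on $E=\{0,\dots,n\}$. It has a class $[X_M]\in\CH^{n-r}(X_E)$ in the integral Chow ring of the $n$-dimensional permutohedral variety $X_E$. The hypersimplices give divisor classes $L_1,\dots,L_n$. For $\bfa\in\N_0^n$ with $|\bfa|=r$, the \emph{matroidal mixed Eulerian number} \cite{BST,KK} is
\[
A_M(\bfa)=\int_{X_E}[X_M]\,L_1^{a_1}\cdots L_n^{a_n}.
\]
For the Boolean matroid it equals $A(\bfa)$. Katz and Kutler \cite{KK} expanded $A_M(\bfa)$ as a weighted count of binary trees. The explicit formula \cite[Theorem 1.8]{LMW} is a sum over monomials and flags of flats. It involves the symmetric powers above and the characteristic polynomials of minors of $M$.

Berget, Spink and Tseng \cite[Question 1.4]{BST} asked which invariants these numbers are. By \cite[Theorem 1.12]{LMW}, all $\binom{n+r-1}{r}$ of them together carry the same information as Derksen's $\cG$-invariant \cite{Der}. Some individual numbers are known to be linear in the Tutte polynomial $T_M$, notably when the support of $\bfa$ is $\{1,n\}$ \cite{HK} or an interval \cite{BST}.

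As in \cite{LMW}, where the idea is traced to Schubert, we trade hypersimplex classes for boundary divisors and then restrict. We do this for one factor at a time, in increasing order of the index, and always compare with $L_1$. The coefficients that arise have many vanishing moments, and this makes the result collapse.

\subsection{Statements of the main results}
Given $\bfa$, we put $a_{n+1}=0$ and
\[
s_t=a_1+\dots+a_t,\qquad \pi(u,t)=\prod_{u<i\le t}(i-u)^{a_i}.
\]
Empty products are $1$, and binomial coefficients with negative lower index are $0$. The classical case comes first.

\begin{thm}\label{thm:classical}
Let $|\bfa|=n$, and let $d_1<\dots<d_m$ be the indices $t\in\{1,\dots,n\}$ with $a_t=0$ and $s_t<t$. Put $d_0=0$ and $d_{m+1}=n+1$. Then
\[
A(\bfa)=(-1)^m\det\left[\binom{n+1-d_p}{d_{l+1}-d_p}\prod_{d_p<i\le d_{l+1}}(i-d_p)^{a_i}\right]_{p,l=0}^{m}.
\]
Replacing the binomial coefficients and the integers $i-d_p$ by their $q$-analogues gives the remixed Eulerian number $A_\bfa(q)$ of Nadeau and Tewari \cite{NT}.
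\end{thm}

Reversing $\bfa$ does not change $A(\bfa)$, and each zero entry contributes to $m$ for exactly one of the two directions. So if $\bfa$ has $z$ zeros, a determinant of size at most $1+z/2\le(n+1)/2$ suffices. The case $m=0$ is Postnikov's product, and Gaudin's formula for one violated inequality has $m=1$. The shape is that of MacMahon's determinant for permutations with a given descent set \cite[Section 2.2]{Sta}.

\begin{ex}
For $\bfa=(0,1,0,4,0,2,0)$ and for its reverse we have $(d_1,d_2)=(1,3)$. The two directions give
\[
A(\bfa)=\det\begin{pmatrix}8&112&18432\\1&21&2025\\0&1&9\end{pmatrix}
=\det\begin{pmatrix}8&224&6144\\1&21&405\\0&1&3\end{pmatrix}=2736.
\]
\end{ex}

For a general matroid, flats take the place of the indices $d_p$.

\begin{defi}
Let $|\bfa|=r$. For $F\subseteq E$ put
\[
t_F=|E\setminus F|,\qquad s_F=s_{t_F},\qquad \delta(F)=\crk(F)-s_F,
\]
where $\crk(F)=r+1-\rk(F)$. A nonempty set $F$ is \emph{deficient} if $\delta(F)>0$. A deficient flat $F$ with $a_{t_F}=0$ is \emph{critical}. Two flats are \emph{equivalent} if they have the same rank and contain the same circuits.
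\end{defi}

\begin{thm}\label{thm:main}
Let $|\bfa|=r$.
\begin{enumerate}
\item Let $\cD$ be the set of critical flats, or any larger family of deficient sets. Then
\[
A_M(\bfa)=\sum_{k\ge0}\ \sum_{\substack{E=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_{k+1}=\emptyset\\ F_1,\dots,F_k\in\cD}}(-1)^k\prod_{p=0}^{k}\pi(t_{F_p},t_{F_{p+1}}).
\]
\item Let $G_1,\dots,G_m$ represent the equivalence classes of critical flats, listed by weakly decreasing size. Put $G_0=E$ and $G_{m+1}=\emptyset$, and let $N_{p,l}$ be the number of flats in $G_p$ equivalent to $G_l$. Then
\[
A_M(\bfa)=(-1)^m\det\big[N_{p,l+1}\,\pi(t_{G_p},t_{G_{l+1}})\big]_{p,l=0}^m.
\]
Here $m$ is at most $r$ times the number of cyclic flats of $M$. The matrix, and hence $A_M(\bfa)$, can be computed in polynomial time from the list of cyclic flats and their ranks.
\end{enumerate}
\end{thm}

A bound polynomial in $n$ alone is not to be expected for the running time, because $A_M(0,\dots,0,r)=T_M(1,0)$ is $\#\mathrm P$-hard to compute for graphs \cite{JVW}. Like \eqref{eq:euler}, and unlike the longer expansions in \cite{KK,Gui}, our formulas have signs.

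Next let $\Phi$ be an irreducible root system of rank $n$ with Weyl group $W$, fundamental weights $\varpi_j$ and simple roots $\alpha_i=\sum_jC_{ij}\varpi_j$. For $|\bfa|=n$, the \emph{mixed $\Phi$-Eulerian number} $A^\Phi(\bfa)$ is $n!$ times the mixed volume in which $\conv(W\varpi_i)$ is taken $a_i$ times, the root lattice having covolume one \cite{Pos}.

Root the Dynkin tree at any vertex $o$. Let $V_u$ consist of the vertex $u$ and its descendants, and put $e_u=\sum_{i\in V_u}(a_i-1)$. If $u$ has parent $p$, put $b_u=-C_{up}$. For a set $T$ of vertices define the ratio of principal minors
\[
\eta_u(T)=\frac{\det C_{J\setminus\{u\}}}{\det C_J},\qquad J=(V_u\setminus T)\cup\{u\}.
\]

\begin{thm}\label{thm:roots}
Let $D=\{u: a_u=0,\ e_u<0\}$. Then
\[
A^\Phi(\bfa)=|W|\prod_{u\ne o}b_u^{e_u}\sum_{T\subseteq D}(-1)^{|T|}\prod_{u}\eta_u(T)^{e_u+1}.
\]
For a suitable $o$, the sum is up to sign a determinant of size at most $|D|+1\le n$. Its entries are explicit products, except in the first row, where they are sums of at most eight such products.
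\end{thm}

Finally we return to the question of Berget, Spink and Tseng. Call $\bfa$ \emph{spaced} if each entry $a_i$ of $(a_1,\dots,a_n,0)$ is immediately followed by at least $a_i$ zeros. There are $\binom nr$ spaced sequences with sum $r$.

\begin{thm}\label{thm:basis}
Let $\varphi$ be a valuative matroid invariant with values in an abelian group $H$. There are unique elements $\varphi_\bfa\in H$ such that
\[
\varphi(M)=\sum_{\bfa\text{ spaced},\ |\bfa|=r}A_M(\bfa)\,\varphi_\bfa
\]
for all loopless matroids $M$ of rank $r+1$ on $E$. In particular, these $\binom nr$ numbers determine $\cG(M)$ and form a $\ZZ$-basis of the integer valued valuative invariants of such matroids.
\end{thm}

That all the numbers $A_M(\bfa)$ together span over $\ZZ$ can be deduced from \cite[Lemma 3.2]{LMW}, which rests on \cite{AZ}. Our proof that a subset forms a basis does not use these results. The coefficients of $\cG$ do not have this property: for the Boolean matroid the only nonzero one is $(n+1)!$.

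\begin{thm}\label{thm:tutte}
Let $|\bfa|=r$. The following are equivalent.
\begin{enumerate}
\item On loopless matroids of rank $r+1$ on $E$, the number $A_M(\bfa)$ is a fixed rational linear combination of the coefficients of $T_M$.
\item There is no decomposition $\bfa=(\bfa',0,\bfa'',0,\bfa''')$ in which each of the three pieces has sum at most its length and $|\bfa''|,|\bfa'''|>0$. Here $\bfa'$ may be empty.
\end{enumerate}
\end{thm}

\section{Geometry and Combinatorics}
\subsection{Matroids and cyclic flats}
We write $M|F$ for restriction, $M/F$ for contraction and $\nl(F)=|F|-\rk(F)$ for nullity. For a flat $F$, let $F^\circ$ be the union of the circuits in $F$. It is a flat, and $F\setminus F^\circ$ is the set of coloops of $M|F$. The flat $F$ is \emph{cyclic} if $F=F^\circ$. Thus the equivalence class of $F$ is recorded by $F^\circ$ and $\rk F$, and equivalent flats have the same size. For cyclic flats $Y,Z$ put
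\[
P_{Y,Z}(x)=\sum_{\substack{F\subseteq Z\text{ flat}\\ F^\circ=Y}}x^{\rk Z-\rk F}.
\]
These are the cloud polynomials of Plesken and B\"achler \cite{PB}. The recursion in the next proof is that of Eberhardt \cite{Ebe}; we include it for completeness.

\begin{lemma}\label{lem:cloud}
The polynomials $P_{Y,Z}$ can be computed in polynomial time from the cyclic flats and their ranks.
\end{lemma}
\begin{proof}
They vanish unless $Y\subseteq Z$. Let $Q_{Y,Z}=\sum_B x^{\nl Y-\nl B}$, summed over the sets $B\supseteq Y$ with closure $Z$. A set has closure $F$ exactly when it is the union of $F\setminus F^\circ$ and a set with closure $F^\circ$, and the latter set has the same nullity. Sorting the sets between $Y$ and $Z$ by their closure gives
\[
\sum_{Y\subseteq Y'\subseteq Z}Q_{Y,Y'}P_{Y',Z}=\sum_{Y\subseteq B\subseteq Z}x^{\rk Z+\nl Y-|B|}=x^{\rk Z-\rk Y}(1+x^{-1})^{|Z\setminus Y|},
\]
where $Y'$ runs over cyclic flats. We have $P_{Z,Z}=Q_{Z,Z}=1$. For $Y\subsetneq Z$ the identity therefore gives $P_{Y,Z}+Q_{Y,Z}$ in terms of shorter intervals. The terms with positive exponents make up $P_{Y,Z}$, and the others make up $Q_{Y,Z}$. All coefficients are at most $2^{n+1}$.
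\end{proof}

\subsection{The Chow ring of the permutohedral variety}
The toric divisors of $X_E$ have classes $x_F$ for $\emptyset\subsetneq F\subsetneq E$. The group $\CH^k(X_E)$ is generated by the products $x_{F_1}\cdots x_{F_k}$ over strict chains. Put $S_t=\sum_{t_F=t}x_F$ and $L_0=L_{n+1}=0$. In the conventions of \cite{LMW} we have $L_1=\sum_{F\ni e}x_F$ for any $e\in E$, and $S_t=2L_t-L_{t-1}-L_{t+1}$. Summing the last relation twice gives an identity also found in \cite[Section 2]{KK}:
\begin{equation}\label{eq:L}
L_i=iL_1-\sum_{F:\,0<t_F<i}(i-t_F)\,x_F.
\end{equation}
The class of a matroid with a loop is zero. We use the following standard facts; see \cite[Section 2.5]{LMW}, \cite[Proposition 5.3]{BEST} and \cite{HK}.

\begin{lemma}\label{lem:restrict}
\begin{enumerate}
\item The divisor with class $x_F$ is $X_F\times X_{E\setminus F}$. On it, $[X_M]$ restricts to $[X_{M|F}]\otimes[X_{M/F}]$, which is zero unless $F$ is a flat.
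\item On the same divisor, $L_i$ restricts to $1\otimes L_i$ if $i<t_F$, to $0$ if $i=t_F$, and to $L_{i-t_F}\otimes1$ if $i>t_F$.
\item We have $\int[X_M]L_1^r=1$. If $M$ is uniform, then $[X_M]=L_1^{n-r}$.
\end{enumerate}
\end{lemma}

A matroid invariant is \emph{valuative} if it respects all integer linear relations among indicator functions of base polytopes. Let $\Val^\circ$ be the group generated by these functions for the loopless matroids of rank $r+1$ on $E$.

\begin{prop}[\cite{DF,Ham,EHL}]\label{prop:val}
The assignment $M\mapsto[X_M]$ induces an $\SS_{n+1}$-equivariant isomorphism of abelian groups $\Val^\circ\to\CH^{n-r}(X_E)$.
\end{prop}

\subsection{Summing over chains}
We turn chain sums into determinants by a classical identity.

\begin{lemma}\label{lem:det}
Let $K$ be an upper unitriangular matrix indexed by $0,\dots,m+1$. Then
\[
\sum_{k\ge0}\ \sum_{0=p_0<\dots<p_{k+1}=m+1}(-1)^k\prod_{i=0}^kK_{p_i,p_{i+1}}=(-1)^m\det[K_{p,l+1}]_{p,l=0}^m.
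\]
\end{lemma}
\begin{proof}
Both sides equal $-(K^{-1})_{0,m+1}$. On the left use $K^{-1}=\sum_j(I-K)^j$, and on the right use Cramer's rule.
\end{proof}

\section{Main Theorems}
\subsection{Explicit formulas for matroidal mixed Eulerian numbers}
Fix $\bfa$ with $|\bfa|=r$. Note that $\delta(E)=0$. We define integers $c_F$ by $c_E=1$ and, for $\emptyset\subsetneq F\subsetneq E$,
\begin{equation}\label{eq:c}
c_F=\begin{cases}-\sum_{G\supsetneq F}c_G\,\pi(t_G,t_F)&\text{if $F$ is deficient},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
For a polynomial $f(z)$ put
\[
\Lambda_F(f)=\sum_{G\supseteq F}c_G\,\pi(t_G,t_F)\,f(t_G).
\]
In both sums $G$ runs over all subsets, not only flats. The next lemma contains the cancellation behind our formula.

\begin{lemma}\label{lem:moments}
Let $F$ be deficient.
\begin{enumerate}
\item If $\deg f<\delta(F)$, then $\Lambda_F(f)=0$.
\item If $F$ is not a critical flat, then $c_F=0$.
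\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t=t_F$. For $e\notin F$ we have
\[
\delta(F\cup e)=\crk(F\cup e)-s_{t-1}\ge\delta(F)+a_t-1.
\]
A set $G\supsetneq F$ contains $F\cup e$ for exactly $t-t_G$ elements $e\notin F$. Hence, for every nonzero polynomial $g$ with $\deg g<\delta(F)+a_t-1$, the induction hypothesis gives
\begin{equation}\label{eq:double}
\sum_{G\supsetneq F}c_G\,\pi(t_G,t-1)\,(t-t_G)\,g(t_G)=\sum_{e\notin F}\Lambda_{F\cup e}(g)=0.
\end{equation}
We also have $\pi(t_G,t)=\pi(t_G,t-1)(t-t_G)^{a_t}$ for $G\supsetneq F$.

(1) Write $f(z)=f(t)+(t-z)f_1(z)$. By \eqref{eq:c} we have $\Lambda_F(1)=0$. If $f_1\ne0$, then $\Lambda_F((t-z)f_1)$ is the left side of \eqref{eq:double} for $g=(t-z)^{a_t}f_1$. This $g$ has degree at most $a_t+\delta(F)-2$, so the sum vanishes.

(2) If $a_t>0$, take $g=(t-z)^{a_t-1}$ in \eqref{eq:double}. The left side is then $-c_F$. Now suppose that $a_t=0$ and that $F$ is not a flat. Choose $e\notin F$ in the closure of $F$. By induction, every $G\supsetneq F$ with $c_G\neq0$ is a flat, so it contains $e$. Thus $-c_F=\Lambda_{F\cup e}(1)$. This vanishes because $\delta(F\cup e)=\delta(F)>0$.
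\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Write $L_1^{a_1}\cdots L_n^{a_n}=L_{v_1}\cdots L_{v_r}$ with $v_1\le\dots\le v_r$. Then $v_j>t$ if and only if $j>s_t$, and
\begin{equation}\label{eq:pi}
\pi(u,t)=\prod_{s_u<j\le s_t}(v_j-u).
\end{equation}
For $0\le l\le r$ define
\[
\Sigma_l=\sum_Gc_G\prod_{s_G<j\le l}(v_j-t_G)\int_{X_G}[X_{M|G}]\,L_1^{\,l-\crk G}\prod_{j>l}L_{v_j-t_G},
\]
where $G$ runs over $E$ and the deficient flats of corank at most $l$. These satisfy $s_G\le l$, so $1\le v_j-t_G\le|G|-1$ for $j>l$. Clearly $\Sigma_0=A_M(\bfa)$. Lemmas \ref{lem:restrict}(3) and \ref{lem:moments}(2) and equation \eqref{eq:pi} give
\begin{equation}\label{eq:last}
\Sigma_r=\sum_{G\neq\emptyset}c_G\,\pi(t_G,n+1).
\end{equation}

We claim that $\Sigma_{l-1}=\Sigma_l$ for $1\le l\le r$. In the summand of $\Sigma_{l-1}$ indexed by $G$, apply \eqref{eq:L} on $X_G$ to one factor:
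\[
L_{v_l-t_G}=(v_l-t_G)L_1-\sum_{F\subsetneq G,\ t_F<v_l}(v_l-t_F)\,x_F.
\]
The first term produces the summand of $\Sigma_l$ indexed by $G$. For a set $F$ in the sum we have $v_j>t_F$ for all $j>l$. By Lemma \ref{lem:restrict}, the integral containing $x_F$ is therefore
\[
\int_{X_{G\setminus F}}[X_{(M|G)/F}]\,L_1^{\,l-1-\crk G}\cdot I_F,\qquad\text{where } I_F=\int_{X_F}[X_{M|F}]\prod_{j>l}L_{v_j-t_F}.
\]
Here $L_1=0$ if $X_{G\setminus F}$ is a point. The first factor is $1$ if $F$ is a flat of corank $l$, and $0$ otherwise. For such a flat, $t_F<v_l$ means $s_F<l$, that is, $F$ is deficient.

So fix a deficient flat $F$ of corank $l$. By Lemma \ref{lem:moments}(2), every $G\supsetneq F$ with $c_G\ne0$ occurs in $\Sigma_{l-1}$. Put $f(z)=\prod_{s_F<j<l}(v_j-z)$. By \eqref{eq:pi}, the total coefficient of $I_F$ is
\[
-(v_l-t_F)\sum_{G\supsetneq F}c_G\,\pi(t_G,t_F)f(t_G).
\]
Since $\deg f=\delta(F)-1$, Lemma \ref{lem:moments}(1) turns this into
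\[
(v_l-t_F)\,c_F\,f(t_F)=c_F\prod_{s_F<j\le l}(v_j-t_F).
\]
We have obtained the summand of $\Sigma_l$ indexed by $F$, which proves the claim.

Thus $A_M(\bfa)$ equals \eqref{eq:last}. By Lemma \ref{lem:moments}(2), the sums in \eqref{eq:c} and \eqref{eq:last} may be restricted to $G\in\cD\cup\{E\}$. Substituting \eqref{eq:c} repeatedly into \eqref{eq:last} gives the theorem.
\end{proof}

\begin{ex}
Let $M$ be Boolean and $a_k=n$. The critical flats are the sets with $0<t_F<k$, and for them $c_F=(-1)^{t_F}$. So \eqref{eq:last} is Euler's formula \eqref{eq:euler}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Criticality and $t_F$ depend only on the equivalence class of a flat $F$. A critical class is determined by a cyclic flat and a rank in $\{1,\dots,r\}$, which gives the bound on $m$.

For a flat $G$, the matroid $M|G$ is the direct sum of $M|G^\circ$ and coloops. So the flats in $G$ are the unions of a flat in $G^\circ$ with a subset of $G\setminus G^\circ$. The number of those equivalent to a given flat $F$ is the coefficient
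\begin{equation}\label{eq:N}
[x^{\rk G-\rk F}]\ (1+x)^{|G\setminus G^\circ|}\,P_{F^\circ,G^\circ}(x).
\end{equation}
This depends only on the classes of $F$ and $G$. Hence there are exactly $\prod_iN_{p_i,p_{i+1}}$ chains running through the classes $0=p_0<\dots<p_{k+1}=m+1$. The matrix $[N_{p,l}\,\pi(t_{G_p},t_{G_l})]$ is upper unitriangular, so part (1) and Lemma \ref{lem:det} give the determinant. The running time follows from \eqref{eq:N} and Lemma \ref{lem:cloud}.
\end{proof}

\subsection{Classical and remixed Eulerian numbers}
We recall the probabilistic description of $A_\bfa(q)$ from \cite{NT}. Place $a_i$ balls at the site $i\in\ZZ$. While some site holds at least two balls, move one of them one step, to the left with probability $q/(1+q)$ and to the right otherwise. The process stops almost surely. Write $(i)_q=1+q+\dots+q^{i-1}$. Then $A_\bfa(q)$ is $(1)_q\cdots(n)_q$ times the probability that the occupied sites are finally $1,\dots,n$. It is a polynomial in $q$.

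\begin{proof}[Proof of Theorem \ref{thm:classical}]
In the Boolean matroid every set is a flat, $\crk F=t_F$, and sets of equal size are equivalent. So the first statement is Theorem \ref{thm:main}(2).

For the second it suffices to treat prime powers $q$. Following Katz and Kutler \cite{KK}, let $M$ be the matroid of all points of $\mathbb P^n(\mathbb F_q)$. We recall their identification in order to fix the normalization. A flat of corank $i$ has a complement of size $\tau_i=q^{n+1-i}(i)_q$, and
\begin{equation}\label{eq:tau}
\tau_i-\tau_d=q^{n+1-i}(i-d)_q\qquad(d\le i).
\end{equation}
Put $y_i=L_{\tau_i}/q^{n+1-i}$, so that $y_0=y_{n+1}=0$. By Lemma \ref{lem:restrict}, $[X_M]S_t=0$ unless $t$ is one of the $\tau_i$. Hence $t\mapsto[X_M]L_t$ is affine on $[\tau_{i-1},\tau_i]$, with slope $[X_M](y_i-qy_{i-1})$. The relation $L_{\tau_i}S_{\tau_i}=0$ now reads
\[
[X_M]\,y_i\big((1+q)y_i-qy_{i-1}-y_{i+1}\big)=0.
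\]
So the expectation of $f(\bfa)=\int[X_M]\prod y_i^{a_i}$ is unchanged by a move, where $f=0$ once a ball reaches $0$ or $n+1$. For the product $y_1\cdots y_n$ no flat is deficient, and Theorem \ref{thm:main} gives $f(1,\dots,1)=(1)_q\cdots(n)_q$. Therefore $f(\bfa)=A_\bfa(q)$.

Now apply Theorem \ref{thm:main}(1) to $\prod L_{\tau_i}^{a_i}$. The critical flats are those of corank $d_1,\dots,d_m$. A flat of corank $d$ contains $\binom{n+1-d}{d'-d}_q$ flats of corank $d'$. The powers of $q$ in \eqref{eq:tau} cancel against those in the $y_i$, and Lemma \ref{lem:det} finishes the proof.
\end{proof}

\subsection{Arbitrary root systems}
We first write $A^\Phi(\bfa)$ as a residue, as is customary for complete intersections. Put $\ell_i(x)=\sum_jC_{ij}x_j$. Choose radii $\epsilon_i>0$ with all $\ell_i(\epsilon)>0$, for instance $\epsilon=C^{-1}(1,\dots,1)^{\top}$. Then
\begin{equation}\label{eq:nonzero}
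\ell_i(x)\ne0\quad\text{if } |x_i|=\epsilon_i\text{ and }|x_j|\le\epsilon_j\text{ for all }j.
\end{equation}
The sign $\oint$ denotes integration over the circles $|x_i|=\epsilon_i$, normalized by $\oint dx_i/x_i=1$.

\begin{lemma}\label{lem:res}
We have $\displaystyle A^\Phi(\bfa)=|W|\oint\prod_i\frac{x_i^{a_i-1}dx_i}{\ell_i}$.
\end{lemma}
\begin{proof}
On the smooth toric variety of the fan of Weyl chambers, let $L_i$ be the rational divisor class of $\conv(W\varpi_i)$. Then $A^\Phi(\bfa)=\int\prod L_i^{a_i}$. Let $S_j$ be the sum of the toric divisors whose rays lie in the orbit of the fundamental coweight $\varpi_j^\vee$. Evaluating support functions gives $L_i=\sum_j\langle\varpi_i,\varpi_j^\vee\rangle S_j$, so $S_i=\ell_i(L)$. As $\varpi_i^\vee$ is maximized at a single vertex of $\conv(W\varpi_i)$, we obtain Klyachko's relations $L_iS_i=0$ \cite{Kly}. Counting chambers gives $\int S_1\cdots S_n=|W|$.

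All principal minors of $C$ are nonzero, so the $n$ quadrics $x_i\ell_i$ have only the origin as a common zero. The quotient by them thus has Hilbert series $(1+z)^n$ and is one-dimensional in degree $n$. Consider $\Res f=\oint f\prod_i dx_i/(x_i\ell_i)$. It vanishes on multiples of $x_i\ell_i$, since by \eqref{eq:nonzero} the integrand is then holomorphic on $|x_i|\le\epsilon_i$. Also $\Res(\ell_1\cdots\ell_n)=1$. Hence $\int f(L)=|W|\Res f$ for all forms $f$ of degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
We integrate from the leaves towards $o$. For $u\ne o$ and $T\subseteq D\cap V_u$ put
\[
\omega_u(T)=(-1)^{|T|}\prod_{i\in V_u}b_i^{e_i}\eta_i(T)^{e_i+1},\qquad
\rho_u(T)=\begin{cases}b_u\eta_u(T)&\text{if }u\notin T,\\0&\text{if }u\in T.\end{cases}
\]
The number $\eta_u(T)>0$ depends only on the elements of $T$ strictly below $u$. For every vertex $u$, the Schur complement formula gives
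\begin{equation}\label{eq:schur}
\eta_u(T)^{-1}=2+\sum_{v\text{ child of }u}C_{uv}\,\rho_v(T\cap V_v).
\end{equation}
Let $u\neq o$ have parent $p$. We claim that $\rho_u(T)\epsilon_p<\epsilon_u$ and that
\begin{equation}\label{eq:claim}
\oint\psi(x_u)\prod_{i\in V_u}\frac{x_i^{a_i-1}dx_i}{\ell_i}=x_p^{e_u}\sum_{T\subseteq D\cap V_u}\omega_u(T)\,\psi(\rho_u(T)x_p)
\end{equation}
whenever $|x_p|=\epsilon_p$ and $\psi$ is holomorphic near the disc $|x_u|\le\epsilon_u$. By \eqref{eq:nonzero}, the left side is holomorphic on $|x_p|\le\epsilon_p$. So \eqref{eq:claim} with $\psi=x_u^k$ implies the following analogue of Lemma \ref{lem:moments}(1):
\begin{equation}\label{eq:moments}
\sum_{T\subseteq D\cap V_u}\omega_u(T)\rho_u(T)^k=0\qquad\text{for }0\le k<-e_u.
\end{equation}

Assume the claim for all children $v$ of $u$; for a leaf this is no assumption. By \eqref{eq:nonzero} we may apply it to $1/\ell_u$ in each variable $x_v$ in turn. By \eqref{eq:schur}, the left side of \eqref{eq:claim} becomes
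\[
\oint\psi(x_u)\,x_u^{e_u}g(x_u)\,dx_u,\qquad g(x_u)=\sum_{T'}\frac{\omega(T')}{x_u/\eta_u(T')-b_ux_p}.
\]
Here $T'$ runs over the subsets of $(D\cap V_u)\setminus\{u\}$, and $\omega(T')=\prod_v\omega_v(T'\cap V_v)$. We have
\[
\epsilon_u/\eta_u(T')\ge2\epsilon_u+\sum_vC_{uv}\epsilon_v>b_u\epsilon_p.
\]
This proves the inequality in the claim and shows that the poles $x_u=b_u\eta_u(T')x_p$ lie inside the circle. Their residues are the terms of \eqref{eq:claim} with $u\notin T$. If $e_u\ge0$, there is no other pole and $u\notin D$, as required.

Suppose that $e_u<0$. Near the origin,
\[
g(x_u)=-\sum_{j\ge0}\frac{x_u^j}{(b_ux_p)^{j+1}}\sum_{T'}\omega(T')\,\eta_u(T')^{-j}.
\]
By \eqref{eq:schur}, $\eta_u^{-j}$ is a polynomial of degree at most $j$ in the $\rho_v$. By \eqref{eq:moments}, a monomial $\prod_v\rho_v^{k_v}$ contributes to the inner sum only if $k_v\ge-e_v$ for all $v$. So the inner sum vanishes unless $j\ge-\sum_ve_v=a_u-1-e_u$. Hence $x_u^{e_u}g$ has order at least $a_u-1$ at the origin. If $a_u>0$, there is no pole there and $u\notin D$. If $a_u=0$, then $u\in D$, the pole is at most simple, and the residue of the integrand is
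\[
-\psi(0)\,(b_ux_p)^{e_u}\sum_{T'}\omega(T')\,\eta_u(T')^{e_u+1}.
\]
These are the terms of \eqref{eq:claim} with $u\in T$. The claim follows.

At the root we have $e_o=0$. Applying the claim to the children of $o$ turns the integral of Lemma \ref{lem:res} into $\sum_{T\subseteq D}\omega(T)\eta_o(T)\oint dx_o/x_o$. This is the stated formula.

For the determinant, let $o$ be the end of a longest arm, and call the path from $o$ to the branch vertex the \emph{stem}. If the diagram is a path, let $o$ be an end and let the stem be the whole path. At most three vertices lie off the stem. List the elements of $D$ on the stem as $d_1,\dots,d_m$, moving towards $o$, and put $d_{m+1}=o$. If $T$ contains stem vertices strictly below $u$, then by \eqref{eq:schur} the number $\eta_u(T)$ depends only on the nearest one. Hence the sum in the theorem is the left side of Lemma \ref{lem:det} for
\[
K_{0,l}=\sum_{T_0}(-1)^{|T_0|}\prod_{u\in V_{d_l}}\eta_u(T_0)^{e_u+1},\qquad
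K_{p,l}=\prod_{u\in V_{d_l}\setminus V_{d_p}}\eta_u(\{d_p\})^{e_u+1}\quad(1\le p\le l),
\]
where $T_0$ runs over the at most eight subsets of $D$ that avoid the stem.
\end{proof}

\begin{ex}
In type $D_4$, let $o$ be the central vertex and $a_o=4$. The formula gives $192\sum_{j=0}^3(-1)^j\binom3j\frac{2}{1+j}=96$, the normalized volume of the $24$-cell spanned by the roots.
\end{ex}

\subsection{Derksen's $\cG$-invariant and an integral basis}
A \emph{path} is a sequence $h=(h_0,\dots,h_n)$ with $h_0=0$, $h_n=r$ and increments in $\{0,1\}$. There are $\binom nr$ paths. A maximal chain of subsets $E=B_0\supsetneq\dots\supsetneq B_{n+1}=\emptyset$ gives the path $h_t=\crk B_t$. Let $g_M(h)$ be the number of maximal chains with path $h$. Up to reindexing, these numbers are the coefficients of $\cG(M)$, and they are valuative \cite{Der}.

By the universality theorem of Derksen and Fink \cite{DF}, $A_M(\bfa)$ is a rational linear combination of the $g_M(h)$. We can now give the coefficients. Put
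\[
D_\bfa(h)=\{1\le t\le n: a_t=0,\ h_t>s_t\},\qquad
w_\bfa(h)=\sum_{T\subseteq D_\bfa(h)}(-1)^{k}\prod_{p=0}^{k}\frac{\pi(t_p,t_{p+1})}{(t_{p+1}-t_p)!},
\]
where $T=\{t_1<\dots<t_k\}$, $t_0=0$ and $t_{k+1}=n+1$. By Lemma \ref{lem:det}, $w_\bfa(h)$ is again a determinant.

\begin{cor}\label{cor:G}
We have $A_M(\bfa)=\sum_hw_\bfa(h)\,g_M(h)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main}(1) to the family of all deficient sets $F$ with $a_{t_F}=0$. A chain with $t_{F_p}=t_p$ lies in exactly $\prod_p(t_{p+1}-t_p)!$ maximal chains.
\end{proof}

For the opposite direction we test monomials against toric strata. This resembles the duality for square-free monomials in Peterson Schubert calculus \cite{Hor,Gui}. There the diagonal entries are products of factorials, whereas for spaced monomials they equal one.

\begin{proof}[Proof of Theorem \ref{thm:basis}]
A sequence $\bfa$ is spaced exactly when $(\bfa,0)$ is a concatenation of blocks, each consisting of a number $j\ge0$ followed by $j$ zeros. If $|\bfa|=r$, there are $n-r+1$ blocks. All but the last end at positions $u_1<\dots<u_{n-r}$. These form an arbitrary $(n-r)$-subset $U$ of $\{1,\dots,n\}$, which determines the sequence $\bfa=\bfa(U)$. For $u_{p-1}<t\le u_p$, with $u_0=0$, we have $s_t=u_p-p$. Consequently
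\begin{equation}\label{eq:first}
t-s_t<p\qquad\text{for all }t<u_p.
\end{equation}

Let $\Gamma$ be the group of $\SS_{n+1}$-coinvariants of $\CH^{n-r}(X_E)$. For $T=\{t_1<\dots<t_{n-r}\}$, let $\xi_T\in\Gamma$ be the class of $x_{F_1}\cdots x_{F_{n-r}}$ for any chain with $t_{F_p}=t_p$. These $\binom nr$ classes generate $\Gamma$. As the $L_i$ are invariant, pairing with $\prod L_i^{a_i}$ for $\bfa=\bfa(U)$ defines a homomorphism $\lambda_U\colon\Gamma\to\ZZ$.

The stratum of the chain is a product of permutohedral varieties of dimensions $t_p-t_{p-1}-1$, where $t_0=0$ and $t_{n-r+1}=n+1$. By Lemma \ref{lem:restrict}(2), $\lambda_U(\xi_T)\neq0$ requires that all $a_{t_p}$ vanish and that the entries strictly between $t_{p-1}$ and $t_p$ sum to $t_p-t_{p-1}-1$. Then $t_p-s_{t_p}=p$, so $t_p\ge u_p$ for all $p$ by \eqref{eq:first}. If $T=U$, we integrate the top power of $L_1$ on each factor and get $1$.

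So the matrix $[\lambda_U(\xi_T)]$ is unitriangular in the lexicographic order. Since the $\xi_T$ generate $\Gamma$, the map $(\lambda_U)_U\colon\Gamma\to\ZZ^{\binom nr}$ is an isomorphism. It sends the class of $[X_M]$ to $(A_M(\bfa(U)))_U$. By Proposition \ref{prop:val}, there is a unique homomorphism $\Gamma\to H$ that sends the class of $[X_M]$ to $\varphi(M)$ for all $M$. Its values on the standard basis of $\ZZ^{\binom nr}$ are the $\varphi_\bfa$.
\end{proof}

\subsection{The Tutte polynomial}
Call a function on paths \emph{additive} if it has the form $h\mapsto\sum_t\phi_t(h_t)$.

\begin{proof}[Proof of Theorem \ref{thm:tutte}]
By Theorem \ref{thm:basis} and Corollary \ref{cor:G}, the $\binom nr$ functions $M\mapsto g_M(h)$ are linearly independent. The coefficients of $T_M$ span the same space as the numbers
\[
\#\{F: t_F=t,\ \crk F=j\}=\frac{1}{t!\,(n+1-t)!}\sum_{h:\,h_t=j}g_M(h)\qquad(0\le t\le n).
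\]
So by Corollary \ref{cor:G}, statement (1) holds if and only if $w_\bfa$ is additive.

\emph{(2) implies (1).} For $t$ with $a_t=0$, let $\chi_t(h)$ be $1$ if $h_t>s_t$ and $0$ otherwise. Then $w_\bfa$ is a polynomial in the $\chi_t$. Every path satisfies $t-n+r\le h_t\le\min(t,r)$, so $\chi_t$ is constant unless
\[
t-n+r\le s_t<\min(t,r).
\]
Suppose that $\chi_t$ and $\chi_{t'}$ are nonconstant and $t<t'$. Cut $\bfa$ at these two zeros into $\bfa',\bfa'',\bfa'''$. The inequalities give $|\bfa'|\le t-1$ and $0<|\bfa'''|\le n-t'$. By (2), either $s_{t'}=s_t$ or $s_{t'}-s_t\ge t'-t$. Since $0\le h_{t'}-h_t\le t'-t$, we get $\chi_t\le\chi_{t'}$ in the first case and $\chi_{t'}\le\chi_t$ in the second. So every product of the $\chi_t$ is a constant or a single $\chi_t$. Hence $w_\bfa$ is additive.

\emph{(1) implies (2).} Suppose that a decomposition as in (2) exists. Choose one with $\bfa'''$ as short as possible, and then with $\bfa''$ as short as possible. Each of $\bfa''$ and $\bfa'''$ then starts with a positive entry or has sum equal to its length. Otherwise we could move the preceding cut one step to the right.

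Let $\bfb$ be one of the three pieces, with length $\ell$ and sum $d\le\ell$. All maximal chains of the uniform matroid $U$ of rank $d+1$ on $\ell+1$ elements have the path $h^\bfb_i=\max(0,i+d-\ell)$. By Corollary \ref{cor:G},
\[
w_\bfb(h^\bfb)=A_U(\bfb)/(\ell+1)!>0,
\]
because by Lemma \ref{lem:restrict}(3) the number $A_U(\bfb)$ is a mixed volume of full-dimensional polytopes. For $\bfb=\bfa''$ and $\bfb=\bfa'''$, replace $h^\bfb_i$ by $\max(1,h^\bfb_i)$ for all $i\ge1$. The result is a path, since $d\ge1$. Neither $D_\bfb(h^\bfb)$ nor $w_\bfb(h^\bfb)$ changes: either all partial sums of $\bfb$ are at least $1$, or $d=\ell$ and the path is the same.

Let $t<t'$ be the positions of the two cuts. For $\sigma,\sigma'\in\{0,1\}$ define $h^{\sigma\sigma'}$ by
\[
h^{\sigma\sigma'}_i=\begin{cases}
h^{\bfa'}_i&\text{if }i<t,\\
s_t+\sigma&\text{if }i=t,\\
s_t+h^{\bfa''}_{i-t}&\text{if }t<i<t',\\
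s_{t'}+\sigma'&\text{if }i=t',\\
s_{t'}+h^{\bfa'''}_{i-t'}&\text{if }i>t'.
\end{cases}
\]
The values at $t-1$ and $t+1$ are $s_t$ and $s_t+1$, and likewise at $t'$. So all four sequences are paths. The sets $D_\bfa(h^{\sigma\sigma'})$ agree outside $\{t,t'\}$. They contain $t$ exactly when $\sigma=1$, and $t'$ exactly when $\sigma'=1$. In the alternating sum below, only the sets $T$ containing both $t$ and $t'$ survive. Their weights factor over the three pieces, so
\[
\sum_{\sigma,\sigma'}(-1)^{\sigma+\sigma'}w_\bfa(h^{\sigma\sigma'})=w_{\bfa'}(h^{\bfa'})\,w_{\bfa''}(h^{\bfa''})\,w_{\bfa'''}(h^{\bfa'''})>0.
\]
For an additive function the left side would vanish.
\end{proof}

\begin{rem}
Theorem \ref{thm:tutte} concerns linear relations, and it would be false for arbitrary functions of $T_M$. The sequence $(0,1,0,1)$ violates (2). However, a matroid of rank three on five elements has a dual of rank two, so it is determined up to isomorphism by its Tutte polynomial.
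\end{rem}

\end{document}
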